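\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Spectral radii of virtually free groups]{The spectral radii of random walks\\ on virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a number between zero and one is the spectral radius of a Cayley graph of a virtually free
group exactly if it is algebraic. The same numbers arise from the symmetric random walks on the free group
of rank two that have finite support and rational transition probabilities.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Random walks on tree-like groups lead to algebraic equations, and so their spectral radii are algebraic
numbers. In this note, we prove the converse: apart from lying in the unit interval, these numbers have no
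special property at all.
\medskip

\noindent
By a \emph{rational walk} on a group~$\Gamma$ we mean a finitely supported probability measure~$\mu$ with
rational values such that~$\mu(g)=\mu(g^{-1})$ for all~$g$. Its \emph{spectral radius}~$\rho(\mu)$ is the
norm of the Markov operator~$M_\mu f(g)=\sum_h\mu(h)f(gh)$ on~$\ell^2(\Gamma)$. It equals the exponential
rate of decay~$\limsup \mu^{*j}(1)^{1/j}$ of the return probabilities, so it does not change if we
enlarge~$\Gamma$. The spectral radius of a Cayley graph is that of the uniform measure on the generating set.
Generating sets are always finite and symmetric, and contain neither repeated elements nor the identity.
\medskip

\noindent
Bell, Liu and Mishna~\cite{BLM} raised the problem of determining the possible growth rates of the number of
closed walks in a Cayley graph. Kassabov and Pak~\cite{KP} showed that the spectral radius takes continuum
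many values, and they record the question whether every number in~$(0,1]$ occurs. These questions concern
all finitely generated groups. For virtually free groups there is a classical obstruction: the spectral
radius is algebraic, by work of Aomoto~\cite{Aomoto}, Muller and Schupp~\cite{MS} and Woess~\cite{Woess87}.
In the opposite direction, the only results we know of are computations for particular families, mainly free
products, see~\cite{Kuksov, BLM, WoessBook}. Our main result solves the realisation problem for the class of
virtually free groups.

\begin{thm}
\label{main}
For a real number~$0<\rho<1$, the following are equivalent.
\begin{enumerate}
\item[(a)] The number~$\rho$ is algebraic.
\item[(b)] The number~$\rho$ is the spectral radius of a rational walk on the free group of rank two.
\item[(c)] The number~$\rho$ is the spectral radius of a Cayley graph of a virtually free group.
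\end{enumerate}
\end{thm}

\noindent
In~(b), the free group can be replaced by any group containing it, and in~(c) the groups~$F_r\times
(\mathbf{Z}/2\mathbf{Z})^t$ suffice. In contrast with Lind's characterisation of the spectral radii of
non-negative integer matrices~\cite{Lind}, there is no condition on the Galois conjugates. For
example,~$\sqrt{2}-1$ is the norm of a Markov operator as in~(b), although its conjugate~$-\sqrt{2}-1$ has
modulus larger than one.
\medskip

\noindent
This cannot be seen from the standard examples. Our second result shows that they do obey a restriction of
Perron--Frobenius type.

\begin{thm}
\label{free_products}
Let~$\Gamma$ be a free product of finitely many finite groups, and let~$\mu$ be a rational walk whose support
generates~$\Gamma$ and lies in the union of the factors. Then every real Galois conjugate of~$\rho(\mu)$
belongs to the spectrum of~$M_\mu$, and hence to the interval~$[-\rho(\mu),\rho(\mu)]$.
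\end{thm}

\noindent
The same then holds for nearest-neighbour walks on free groups, whose weighted Cayley graphs are those of
free products of groups of order two. In particular, none of these walks has spectral radius~$\sqrt{2}-1$.
\medskip

\noindent
The walk we construct in~(b) generates a free subgroup whose rank depends on~$\rho$, and the number of
generators in~(c) depends on~$\rho$ as well. We do not know whether the finite factor in~(c) can be dropped,
that is, whether Cayley graphs of free groups suffice.
\medskip

\noindent
\textsc{Organisation}.
Section~\ref{algebra_sec} contains the algebraic part of the argument. We show that a number whose other
conjugates are large and not positive can be sent to any element of its field in~$(0,1)$ by a convex
combination of powers, and we produce such numbers as critical values attached to rational matrices.
In Section~\ref{walk_sec}, we identify these critical values with squares of spectral radii, and we deduce
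Theorems~\ref{main} and~\ref{free_products}.

\section{Algebraic numbers and rational matrices}
\label{algebra_sec}

\noindent
We begin with the statement that allows us to realise just one well-chosen number in each field.

\begin{lem}
\label{polynomial}
Let~$0<\gamma<1$ be an algebraic number all of whose other Galois conjugates have modulus~$>1$ and lie
outside~$\mathbf{R}_{>0}$. For every~$\alpha\in\mathbf{Q}(\gamma)$ with~$0<\alpha<1$, there is a
polynomial~$R$ with non-negative rational coefficients such that~$R(1)=1$ and~$R(\gamma)=\alpha$.
\end{lem}

\begin{proof}
Write the minimal polynomial of~$\gamma$ as~$f(x)=(x-\gamma)g(x)$, and choose~$a\in\mathbf{Q}[x]$
with~$a(\gamma)=\alpha$. The monic real polynomial~$g$ is positive on~$[0,\infty)$. By a theorem of Poincar\'e
and P\'olya~\cite{Polya}, all coefficients of~$Q=(1+x)^Lg$ are positive for large~$L$.
\medskip

\noindent
We claim that every real polynomial~$v$ is congruent modulo~$g$ to a polynomial~$E$ with non-negative
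coefficients and with~$E(1)$ as small as we like. Indeed, let~$v_j$ be the polynomial of degree~$<\deg g$
with~$x^jv_j\equiv v$ modulo~$g$. The roots of~$g$ have modulus~$>1$, so~$v_j\to0$. We can thus
take~$E=x^j(v_j+\varepsilon Q)$ with~$\varepsilon$ small and then~$j$ large. Note
that~$0\le E(\gamma)\le E(1)$.
\medskip

\noindent
Choose~$\ell$ with~$\gamma^\ell<\alpha$. Applying the claim to~$a$,~$a-2$ and~$a-2x^\ell$, we obtain
polynomials~$R_1,R_2,R_3$ with non-negative coefficients, all congruent to~$a$ modulo~$g$, such that the
points~$(R_i(\gamma),R_i(1))$ are arbitrarily close to
\[ (0,0),\qquad (2,2),\qquad (2\gamma^\ell,2). \]
The triangle with these vertices has~$(\alpha,1)$ in its interior. Hence some convex combination~$R$ of
the~$R_i$ satisfies~$R(1)=1$ and~$R(\gamma)=\alpha$, and therefore~$R\equiv a$ modulo~$f$. Among the
polynomials of degree at most~$\deg R$, those with non-negative coefficients, with value~$1$ at~$1$ and
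congruent to~$a$ modulo~$f$ form a polytope defined over~$\mathbf{Q}$. It is not empty, so it has a rational
point.
\end{proof}

\noindent
We call a real symmetric matrix~$A$ of size at least two \emph{walk-regular} if it is non-negative and
irreducible and each of its powers has constant diagonal. The resolvent~$(z-A)^{-1}$ then has constant
diagonal as well, and we denote its diagonal entry by~$G_A(z)$. Thus~$G_A(z)$ is the average
of~$1/(z-\theta)$ over the eigenvalues~$\theta$ of~$A$.
\medskip

\noindent
Given a positive integer~$D$, we use the notation
\[ k=4D,\qquad m=2k^2+2,\qquad N\text{ a positive multiple of }2^kk!,\qquad n=2N. \]
For a monic real polynomial~$P$ of degree~$D$, we put
\[ H_P(x)=\frac1N\left(\frac{1}{x-m^2}+4k\,\frac{P'(x)}{P(x)}+\frac{N-k^2-1}{x-1}\right). \]
It will be important that~$m$ does not depend on~$N$.
\medskip

\noindent
The next lemma combines two familiar devices. One is the realisation of totally real numbers as eigenvalues
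of rational symmetric matrices, which goes back to Krakowski~\cite{Krakowski}. The other is the use of a
dominant eigenvalue with a positive eigenvector to make all entries positive, as in
Lind~\cite{Lind} and, for symmetric matrices, in Pankau~\cite{Pankau} and Liechti and Pankau~\cite{LP}.

\begin{lem}
\label{matrix}
Let~$P\in\mathbf{Q}[x]$ be monic of degree~$D$, with~$D$ distinct roots in~$(0,1)$. Then there is a positive
rational matrix~$C$ of size~$N\times N$ such that
\[ A=\begin{pmatrix}0&C\\ C^\top&0\end{pmatrix} \]
is walk-regular, has all row sums equal to~$m$, and satisfies~$G_A(z)=zH_P(z^2)$.
\end{lem}

\begin{proof}
On the algebra~$U=\mathbf{Q}[x]/(P)$, the bilinear forms~$\mathrm{Tr}(vv')$ and~$\mathrm{Tr}(xvv')$ are
positive definite. Let~$Q_0$ and~$Q_1$ be the Gram matrices of the induced forms on~$U^4$, in some basis.
The orthogonal sum of four copies of a positive definite rational form is equivalent over~$\mathbf{Q}$ to the
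standard form: diagonalise, write each coefficient as the norm of a rational quaternion, and use
multiplication by that quaternion. So~$Q_i=E_i^\top E_i$ for rational~$k\times k$ matrices~$E_i$.
For~$B=E_1E_0^{-1}$, the matrix~$B^\top B$ is similar to~$Q_0^{-1}Q_1$, which is multiplication by~$x$. Hence
its characteristic polynomial is~$P^4$, and the operator norm of~$B$ is less than one.
\medskip

\noindent
Let~$W$ be the product of the group of signed~$k\times k$ permutation matrices with a cyclic group, chosen so
that~$|W|=N$. The projection~$\pi$ to the first factor is a non-trivial, absolutely irreducible representation
by rational orthogonal matrices. Define
\[ \varphi(g)=\delta_{g,1}+\frac1N\Big(m-1+k\,\mathrm{tr}\big((B-I)^\top\pi(g)\big)\Big),
\qquad C_{g,h}=\varphi(g^{-1}h). \]
The trace has modulus at most~$2k$, so~$C$ is positive. By Schur's orthogonality relations, the Fourier
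transform of~$\varphi$ equals~$m$ at the trivial representation,~$B$ at~$\pi$, and the identity at every other
irreducible representation. Thus all row and column sums of~$C$ equal~$m$. Moreover, the eigenvalues
of~$C^\top C$ are~$m^2$ once, each root of~$P$ with multiplicity~$4k$, and~$1$ with multiplicity~$N-k^2-1$.
\medskip

\noindent
Odd powers of~$A$ have zero diagonal. The diagonal blocks~$(CC^\top)^j$ and~$(C^\top C)^j$ of an even power
are invariant under left translation by~$W$ and have the same trace. So~$A$ is walk-regular. Its eigenvalues
are the numbers~$\pm\sqrt{\theta}$ for the eigenvalues~$\theta$ of~$C^\top C$, which gives the formula
for~$G_A$.
\end{proof}

\noindent
We now set
\begin{align*}
\Psi_P(x)&=(n-1)\big(H_P(x)+2xH_P'(x)\big)+nxH_P(x)^2,\\
V(x,\eta)&=\frac{x}{m^2}\left(1-\frac{n-1}{nx\eta}\right)^2.
\end{align*}
Lemma~\ref{free_walk} below shows that if~$u>m^2$ is a zero of~$\Psi_P$, then~$V(u,H_P(u))$ is the square of
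a spectral radius. The following proposition is the heart of the proof of Theorem~\ref{main}.

\begin{prop}
\label{critical}
Let~$K\subset\mathbf{R}$ be a number field. There exist~$D$,~$N$, a polynomial~$P$ as in Lemma~\ref{matrix} and
a zero~$u\in K$ of~$\Psi_P$ with~$u>m^2$ such that
\[ \gamma=V(u,H_P(u)) \]
generates~$K$, and all other Galois conjugates of~$\gamma$ have modulus~$>1$ and lie
outside~$\mathbf{R}_{>0}$.
\end{prop}

\begin{proof}
Suppose that~$K$ has degree~$d$, with~$r+1$ real embeddings and~$s$ pairs of complex ones. We first find a
real polynomial~$P_*$ for which~$\Psi_{P_*}$ has one suitable zero for each embedding. We then move~$P_*$
slightly, so that these zeros become the conjugates of one element of~$K$.
\smallskip

\noindent
\emph{Step 1.} We construct distinct positive numbers~$p_1,\dots,p_D$, with~$D\ge3d$, such that for
\[ h(\xi)=-1+\sum_{i=1}^D\frac1{\xi-p_i} \]
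the function~$h+2\xi h'$ has~$r$ simple zeros on the negative axis and~$s$ simple zeros in the upper half-plane
at which~$h$ does not vanish.
\medskip

\noindent
At first we allow repetitions among the~$p_i$. Let~$J=r+s$ and~$a_{J+1}=3d$. For~$j=J,\dots,1$,
put~$b_j=a_{j+1}+\dots+a_{J+1}$, and let~$a_j=9b_j$ if~$j\le r$ and~$a_j=b_j$ if~$j>r$. Consider
\[ h(\xi)=-1+\sum_{j=1}^{J+1}\frac{a_j}{\xi-\delta^j}. \]
For~$j\le J$ and~$\delta\to0^+$, the function~$\delta^jh(\delta^j\xi)$ converges locally uniformly
on~$\mathbf{C}\setminus\{0,1\}$ to~$h_j(\xi)=a_j/(\xi-1)+b_j/\xi$. The only zero of~$h_j$ lies in~$(0,1)$, and
\[ h_j+2\xi h_j'=-\frac{a_j\xi(\xi+1)+b_j(\xi-1)^2}{\xi(\xi-1)^2}. \]
The numerator is~$b_j(2\xi+1)(5\xi+1)$ for~$j\le r$ and~$b_j(2\xi^2-\xi+1)$ for~$j>r$. It therefore has the
simple zero~$-1/2$ in the first case, and the simple zero~$(1+\sqrt{-7})/4$ in the second. The
operator~$1+2\xi\,\frac{d}{d\xi}$ commutes with rescaling the variable. By Hurwitz's theorem, for
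small~$\delta$ the function~$h+2\xi h'$ has a simple zero of the desired kind at each of the
scales~$\delta,\dots,\delta^J$. The first~$r$ of them are real, because non-real zeros come in conjugate pairs.
Finally, replace each term~$a_j/(\xi-\delta^j)$ by a sum of~$a_j$ terms with distinct real poles very close
to~$\delta^j$. The simple zeros persist.
\medskip

\noindent
\emph{Step 2.} We keep~$D$, and hence~$k$ and~$m$, fixed. For large~$N$, the polynomial
\[ P_*(x)=\prod_{i=1}^D\Big(x-\frac{4kp_i}{N}\Big) \]
has distinct roots in~$(0,1)$. Substituting~$x=4k\xi/N$ and letting~$N\to\infty$, we get
\[ H_{P_*}(x)\longrightarrow h(\xi),\qquad \frac{\Psi_{P_*}(x)}{n-1}\longrightarrow h(\xi)+2\xi h'(\xi), \]
locally uniformly away from the~$p_i$. Each zero~$\xi_0$ from Step~1 thus gives a zero~$x_0\sim4k\xi_0/N$
of~$\Psi_{P_*}$, which is negative or in the upper half-plane together with~$\xi_0$. At this
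zero,~$H_{P_*}(x_0)\neq0$ and
\[ |V(x_0,H_{P_*}(x_0))|\sim\frac{N}{4km^2\,|\xi_0|\,|h(\xi_0)|^2}. \]
We fix~$N$ so large that these~$r+s$ zeros are distinct and the corresponding values of~$V$ have modulus~$>1$.
\medskip

\noindent
There is also a zero of~$\Psi_{P_*}$ in~$(m^2,\infty)$, where~$H_{P_*}$ is positive. Indeed,
$(x-m^2)^2\Psi_{P_*}(x)$ tends to~$2m^2(2-n)/N<0$ as~$x\to m^2$, while~$x\Psi_{P_*}(x)$ tends to~$1$
as~$x\to\infty$.
\medskip

\noindent
\emph{Step 3.} We view~$K_{\mathbf{R}}=K\otimes\mathbf{R}$ as the algebra of complex tuples~$(x_\sigma)$, indexed
by the embeddings~$\sigma$ of~$K$, with~$x_{\bar\sigma}=\overline{x_\sigma}$. The field~$K$ is dense in it.
Define~$u_*\in K_{\mathbf{R}}$ by assigning the zero in~$(m^2,\infty)$ to the inclusion~$K\subset\mathbf{R}$,
the~$r$ negative zeros to the other real embeddings, and the~$s$ non-real zeros and their complex conjugates to
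the complex embeddings. The coordinates of~$u_*$ are distinct, and none of them is~$0$,~$1$,~$m^2$ or a root
of~$P_*$. Put~$\eta_*=H_{P_*}(u_*)$.
\medskip

\noindent
Choose~$u,\eta,y\in K$ close to~$u_*$,~$\eta_*$ and~$P_*(u_*)$, respectively. For fixed~$u$, the~$\sigma$-coordinate
of~$V(u,\eta)$ is a non-constant rational function of~$\eta_\sigma$ alone. Hence these coordinates are pairwise
distinct for an open and dense set of~$\eta\in K_{\mathbf{R}}$, and we take~$\eta$ in this set. Define
\[ \eta'=-\frac1{2u}\Big(\eta+\frac{n}{n-1}\,u\eta^2\Big)\in K. \]
Since~$\Psi_{P_*}(u_*)=0$, the element~$\eta'$ is close to~$H_{P_*}'(u_*)$.
\medskip

\noindent
\emph{Step 4.} We look for a rational polynomial~$P$ close to~$P_*$ with
\begin{equation}
\label{jet}
\tag{$\ast$}
P(u)=y,\qquad H_P(u)=\eta,\qquad H_P'(u)=\eta'.
\end{equation}
By the definition of~$H_P$, the last two conditions prescribe the values of~$P'/P$ and of~$(P'/P)'$ at~$u$.
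So~(\ref{jet}) amounts to prescribing the triple~$(P(u),P'(u),P''(u))$, and the prescribed triple lies in~$K^3$
and is close to~$(P_*(u_*),P_*'(u_*),P_*''(u_*))$.
\medskip

\noindent
As the coordinates of~$u$ are distinct, the map~$E\mapsto(E(u),E'(u),E''(u))$ is injective on the real
polynomials of degree~$<3d$. Counting dimensions, it is a bijection from these onto~$K_{\mathbf{R}}^3$, and
from the rational polynomials of degree~$<3d$ onto~$K^3$. Its inverse depends continuously on~$u$ near~$u_*$.
We may therefore take any monic rational polynomial of degree~$D$ close to~$P_*$, and add a small rational
polynomial of degree~$<3d\le D$ to achieve~(\ref{jet}). If all approximations are good enough, the resulting
monic polynomial~$P$ still has~$D$ distinct roots in~$(0,1)$.
\medskip

\noindent
\emph{Step 5.} By the choice of~$\eta'$ we have~$\Psi_P(u)=0$, and~$u>m^2$. The number~$\gamma=V(u,\eta)$
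has~$d$ distinct conjugates, so it generates~$K$, and its images under the complex embeddings are not real.
Under every embedding~$\sigma$ other than the inclusion,~$\sigma(\gamma)$ is close to one of the values from
Step~2 or to its complex conjugate, so~$|\sigma(\gamma)|>1$. If moreover~$\sigma$ is real,
then~$\sigma(\gamma)$ is the product of~$\sigma(u)<0$ with the square of a real number, so it is negative.
\end{proof}

\section{Trees of blocks and random walks}
\label{walk_sec}

\subsection{Trees of blocks}

\noindent
Let~$A_1,\dots,A_n$ be walk-regular matrices, where for the moment~$n\ge2$ is arbitrary, and
write~$G_i=G_{A_i}$. A \emph{tree of blocks} is a set~$X$ together with a family of finite subsets, the blocks,
with the following properties. The incidence graph of points and blocks is a tree. Each block has a
label~$i\in\{1,\dots,n\}$ and is identified with the index set of~$A_i$. Each point lies in exactly one block of
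each label. Letting every block act through its matrix and summing, we obtain a bounded self-adjoint
operator~$T$ on~$\ell^2(X)$.
\medskip

\noindent
The formula for the norm of~$T$ in the next lemma is the well-known one for free products, due to
Woess~\cite{Woess86}, Cartwright and Soardi~\cite{CS} and Voiculescu~\cite{Voiculescu}; see also Section~9
of~\cite{WoessBook}. We give a direct proof, which also covers the other solutions of the same equations.

\begin{lem}
\label{blocks}
Let~$w\neq0$ and~$z_1,\dots,z_n$ be complex numbers, with~$z_i$ not an eigenvalue of~$A_i$, such that
\begin{equation}
\label{system}
\tag{$\ast\ast$}
G_1(z_1)=\dots=G_n(z_n)=w\qquad\text{and}\qquad\sum_{i=1}^n\frac{w^2}{-G_i'(z_i)}=n-1.
\end{equation}
If~$\lambda=z_1+\dots+z_n-(n-1)/w$ is real, then it belongs to the spectrum of~$T$. If each~$z_i$ is real and
larger than the spectral radius of~$A_i$, then~$\lambda=\|T\|$.
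\end{lem}

\begin{proof}
Fix a point~$o\in X$. We define a function~$f$ on~$X$ by~$f(o)=1$ and the following rule: if~$a$ is the point
closest to~$o$ in a block with label~$i$, then on this block
\[ f(b)=\frac{f(a)}{w}\,\big((z_i-A_i)^{-1}\big)_{ba}. \]
The block then contributes~$(z_i-1/w)f(a)$ to~$Tf(a)$, and~$z_if(b)$ to~$Tf(b)$ for~$b\neq a$. A point other
than~$o$ is the closest point in all but one of its blocks. Therefore
\[ Tf=\lambda f-w^{-1}\delta_o. \]

\noindent
Let~$\tau_i=|w|^{-2}\sum_{b\neq a}|((z_i-A_i)^{-1})_{ba}|^2$. It is positive, since by irreducibility no
coordinate vector is an eigenvector of~$A_i$. If~$w$ is real, then so is~$z_i$, because~$G_i$ takes non-real
values at non-real points. In this case~$1+\tau_i=-G_i'(z_i)/w^2$. If~$w$ is not real, then neither is~$z_i$,
and the resolvent identity gives~$1+\tau_i=\mathrm{Im}(1/w)/\mathrm{Im}(z_i)$. In both cases~$\tau_i$ is
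independent of~$a$, and
\[ \sum_{i=1}^n\frac1{1+\tau_i}=n-1. \]
This follows from~(\ref{system}) in the first case, and from~$\mathrm{Im}(\lambda)=0$ in the second.
\medskip

\noindent
Let~$S_{j,i}$ be the sum of~$|f|^2$ over the points that are reached from~$o$ through exactly~$j$ blocks, the last
of which has label~$i$. Then
\[ S_{1,i}=\tau_i,\qquad S_{j+1,i}=\tau_i\sum_{l\neq i}S_{j,l}. \]
The positive numbers~$\tau_i/(1+\tau_i)$ add up to one, so they form a fixed vector of this recursion. Comparing
with multiples of this vector, we see that the~$S_{j,i}$ are bounded above and below by positive constants.
Now let~$f_j$ be the truncation of~$f$ to the points at most~$j$ blocks away from~$o$. The
function~$(T-\lambda)f_j$ is supported on~$o$ and the points~$j$ or~$j+1$ blocks away, and its norm stays bounded.
As~$\|f_j\|\to\infty$, the number~$\lambda$ belongs to the spectrum of~$T$.
\medskip

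\noindent
Under the last assumption of the lemma, the resolvents have positive entries. Then~$w>0$,~$f>0$
and~$Tf\le\lambda f$, and Schur's test gives~$\|T\|\le\lambda$.
\end{proof}

\subsection{A walk on the free group}

\noindent
We return to the notation of Section~\ref{algebra_sec}. Let~$P$ and~$A$ be as in Lemma~\ref{matrix}, and
let~$F_n$ be the free group on~$s_1,\dots,s_n$. The elements~$s_as_b^{-1}$ with~$a\neq b$ are distinct,
and~$A$ has zero diagonal. Hence
\[ \mu_A(s_as_b^{-1})=\frac{A_{ab}}{nm} \]
defines a rational walk on~$F_n$.

\begin{lem}
\label{free_walk}
If~$u>m^2$ is a zero of~$\Psi_P$, then~$\rho(\mu_A)^2=V(u,H_P(u))$, and this number lies in~$(0,1)$.
\end{lem}

\begin{proof}
To each~$y\in F_n$ we associate the block~$\{ys_1^{-1},\dots,ys_n^{-1}\}$, identified with the index set
of~$A$ in the given order. A point~$g$ lies in the~$n$ blocks associated with~$gs_1,\dots,gs_n$, and it has
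position~$a$ in the block of~$gs_a$. So the sum of the matrices~$A$ over all blocks is~$nm\,M_{\mu_A}$.
A non-backtracking path in the incidence graph spells a reduced word, so this graph is a forest. In each
component, we can label the blocks one after the other, moving away from a base point, so that every point sees
every label once. Each component is then a tree of blocks with~$A_1=\dots=A_n=A$.
\medskip

\noindent
Let~$z=\sqrt u$, which is larger than the spectral radius~$m$ of~$A$. Since~$G_A(z)=zH_P(z^2)$, we have
\[ (n-1)G_A'(z)+nG_A(z)^2=\Psi_P(u)=0. \]
This is~(\ref{system}) for~$z_1=\dots=z_n=z$ and~$w=G_A(z)$. By Lemma~\ref{blocks},
\[ \rho(\mu_A)=\frac1{nm}\left(nz-\frac{n-1}{zH_P(u)}\right), \]
and squaring gives the formula. The support of~$\mu_A$ contains~$s_1s_{N+1}^{-1}$ and~$s_2s_{N+2}^{-1}$, so it
generates a non-amenable group. By Kesten's theorem~\cite{Kesten}, we have~$0<\rho(\mu_A)<1$.
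\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We go through the three conditions in cyclic order.
\medskip

\noindent
\emph{(a) implies (b)}: Apply Proposition~\ref{critical} to the field~$K=\mathbf{Q}(\rho)$. By
Lemmas~\ref{matrix} and~\ref{free_walk}, the resulting number~$\gamma$ lies in~$(0,1)$ and equals~$\rho(\mu)^2$
for a rational walk~$\mu$ on~$F_n$. As~$\gamma$ generates~$K$, Lemma~\ref{polynomial} provides a
polynomial~$R(x)=\sum c_jx^j$ with non-negative rational coefficients such that~$R(1)=1$ and~$R(\gamma)=\rho$.
Then
\[ \nu=\sum_j c_j\,\mu^{*2j} \]
is a rational walk with Markov operator~$R(M_\mu^2)$. The spectrum of~$M_\mu^2$ lies in~$[0,\gamma]$ and
contains~$\gamma$, and~$R$ is non-negative and non-decreasing on this interval.
Hence~$\rho(\nu)=R(\gamma)=\rho$. It remains to embed~$F_n$ into~$F_2$.
\medskip

\noindent
\emph{(b) implies (c)}: Let~$\nu$ be a rational walk on~$F_2$, and let~$c$ be a common denominator of its values.
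Put~$Z=(\mathbf{Z}/2\mathbf{Z})^t$, where~$2^t>c$. For each~$g$, choose a set~$Z_g\subset Z\setminus\{0\}$
with~$c\,\nu(g)$ elements, in such a way that~$Z_{g^{-1}}=Z_g$. The set
\[ S=\{(g,e)\in F_2\times Z : e\in Z_g\} \]
is symmetric, has~$c$ elements and does not contain the identity. It generates a virtually free group. The
characters~$\chi$ of~$Z$ decompose the Markov operator of the uniform measure on~$S$ into the operators of
convolution on~$\ell^2(F_2)$ with the functions
\[ \nu_\chi(g)=\frac1c\sum_{e\in Z_g}\chi(e). \]
We have~$|\nu_\chi|\le\nu$, and~$\nu_\chi=\nu$ for the trivial character. So the Cayley graph defined by~$S$ has
spectral radius~$\rho(\nu)$.
\medskip

\noindent
\emph{(c) implies (a)}: This is the known direction. The generating function of the return probabilities of a
finitely supported walk with rational weights on a virtually free group is algebraic over~$\mathbf{Q}(x)$,
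see~\cite{MS, Woess87}. Its radius of convergence~$1/\rho$ is a singularity by Pringsheim's theorem, and is
therefore an algebraic number. \qed

\begin{remark}\emph{
The walk~$\nu$ constructed in the first implication has~$\nu(1)>0$. In the second implication, we may then
take~$c$ large and~$t$ minimal, so that~$c\,\nu(1)\ge t$, and let~$Z_1$ contain a basis of~$Z$. With this choice,~$S$
generates the product of~$Z$ with the free group generated by the support of~$\nu$. This justifies the claim about
the groups~$F_r\times(\mathbf{Z}/2\mathbf{Z})^t$ made in the introduction.
}\end{remark}

\subsection{Proof of Theorem~\ref{free_products}}
Let~$\Gamma=\Gamma_1*\dots*\Gamma_n$ with non-trivial finite factors. If~$\Gamma$ is finite or infinite dihedral,
then~$\rho(\mu)=1$ and the statement is clear. Otherwise~$n\ge2$ and~$\sum1/|\Gamma_i|<n-1$.
\medskip

\noindent
Write~$\mu=\mu_1+\dots+\mu_n$, where~$\mu_i$ is supported in~$\Gamma_i$ and the mass at the identity is given
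to~$\mu_1$. The support of~$\mu_i$ generates~$\Gamma_i$, so the rational
matrix~$A_i=(\mu_i(g^{-1}h))_{g,h\in\Gamma_i}$ is walk-regular. The left cosets of the factors make~$\Gamma$ a tree
of blocks with~$T=M_\mu$.
\medskip

\noindent
To the right of the spectral radius of~$A_i$, the function~$G_i$ decreases from~$\infty$ to~$0$. For every~$w>0$,
there is thus a unique~$z_i$ in this range with~$G_i(z_i)=w$. The quantity~$-w^2/G_i'(z_i)$ tends to~$1$
as~$w\to0$. It tends to~$1/|\Gamma_i|$ as~$w\to\infty$, because the largest eigenvalue of~$A_i$ is simple. By
continuity, some~$w>0$ solves~(\ref{system}), and Lemma~\ref{blocks} gives
\[ \rho(\mu)=z_1+\dots+z_n-\frac{n-1}{w}. \]
Now let~$\rho'$ be a real Galois conjugate of~$\rho(\mu)$, and choose a field automorphism~$\sigma$
of~$\mathbf{C}$ that maps~$\rho(\mu)$ to~$\rho'$. The functions~$G_i$ and the characteristic polynomials of
the~$A_i$ have rational coefficients. Hence~$\sigma(w),\sigma(z_1),\dots,\sigma(z_n)$ again satisfy the hypotheses
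of Lemma~\ref{blocks}, this time with~$\lambda=\rho'$. It follows that~$\rho'$ belongs to the spectrum
of~$M_\mu$. \qed

\end{document}
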